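# A Short Proof of the Efficiency Bound for Open Access Cournot Platforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the theorem of Pang, Lin, Fu, Kleeman, Bitar and Wierman that an open access Cournot platform with $n$ firms, convex costs and affine demand has price of anarchy at most $\frac32\left(1-\frac1{3n+6}\right)$, and that this bound is tight. The proof consists of the first-order equilibrium condition and one application of the Cauchy–Schwarz inequality. It needs no auxiliary games and no optimization over cost profiles. We also give short arguments for their results on controlled allocation and discriminatory access.

## 1. Introduction

An online platform decides which sellers can reach which buyers. It may let every seller into every market (*open access*), distribute the sellers' output itself (*controlled allocation*), or admit selected sellers to each market (*discriminatory access*). Pang et al. (2019) compared these designs in a networked Cournot model. Their central guarantee, against which the other two designs are measured, is a tight bound on the efficiency loss of open access.

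*In this paper, we derive that guarantee directly from the definition of equilibrium.* The existing proof introduces two auxiliary cost profiles, identifies the equilibria of the resulting games, and compares three welfare ratios. It then splits the game into single markets and finds the worst cost vector through a convex program, for which it refers to Johari and Tsitsiklis (2005). This raises two questions. First, can these steps be avoided without losing the exact constant? Second, do the other two designs admit short treatments as well?

### 1.1. Our Contributions

Our main contribution is a proof of Theorem 1 of Pang et al. at full strength, including tightness (Section 3). A single inequality bounds the welfare of every supply profile in terms of the equilibrium quantities, and Cauchy–Schwarz then gives the exact constant. The upper bound does not require solving for the equilibrium or the optimum. Nor does it use uniqueness of equilibrium or differentiability of costs. The whole proof is Appendix A, which relies on no other result.

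The remaining sections are supplements. For controlled allocation (Section 4), a telescoping sum improves the lower bound $8m/9$ for $m$ markets to $4m/3$. For discriminatory access (Section 5), we prove the optimality of the greedy algorithm from one identity and one exchange inequality, and we recover the tight efficiency bound.

### 1.2. Related Literature

Our work draws on two lines of research: (i) efficiency loss in Cournot competition, and (ii) bounds obtained from first-order conditions.

**Cournot Competition.** The closest predecessor of Pang et al. is Johari and Tsitsiklis (2005), who proved the single-market $3/2$ bound by a reduction to linear costs. Johari and Tsitsiklis (2006) obtain the same constant for a network resource allocation game. Tsitsiklis and Xu (2012) refine the single-market bound, again by reducing to linear costs. We keep the supporting-line idea behind this reduction, and our constant $\mu$ is the sum of the cost shifts in the proof of Lemma 2 of Pang et al.

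Corchón (2008) gives exact formulas for the welfare loss in one market with constant marginal costs. The ratio of our two quadratic expressions is a market-share formula of this kind, and we do not claim it as new in that setting. Lahiri and Ono (1988) observed that the welfare effect of a cost reduction depends on the firm's market share. Lemma 2 below is a discrete version of that observation.

**First-Order Methods.** Testing an equilibrium condition against an arbitrary feasible profile is a standard technique. It appears in the routing bounds of Correa et al. (2004), the resource allocation bounds of Harks and Miller (2011), and the local smoothness framework of Roughgarden and Schoppmann (2015). What we add is a direct route from this technique to the exact $n$-firm constant, for all convex costs and all markets at once.

## 2. Preliminaries

We use the model of Pang et al. The firms are $F=\{1,\dots,n\}$ and the markets are $M=\{1,\dots,m\}$. An edge set $\mathcal E\subseteq F\times M$ records who may sell where. We write $z^+=\max\{z,0\}$.

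### 2.1. Open and Discriminatory Access Platforms

Under open access, $\mathcal E=F\times M$. Under discriminatory access, the platform chooses $\mathcal E$.

*Producer model:* Firm $i$ supplies $q_{ij}\ge0$ to market $j$, with $q_{ij}=0$ if $(i,j)\notin\mathcal E$. Its cost is $C_i(\sum_jq_{ij})$, which we abbreviate to $C_i(q_i)$.

**Assumption 1.** Each $C_i:\mathbb R_+\to\mathbb R_+$ is convex, and $C_i(0)=0$.

*Demand model:* Market $j$ receives $d_j=\sum_iq_{ij}$ and has price $\alpha_j-\beta_jd_j$, where $\alpha_j,\beta_j>0$.

*Social welfare:* The welfare of a profile $q$ is
$$\mathrm{SW}(q)=\sum_j\Big(\alpha_jd_j-\frac{\beta_j}2d_j^2\Big)-\sum_iC_i(q_i).$$
Its supremum over the profiles allowed by $\mathcal E$ is $\mathrm{SW}^*(\mathcal E)$.

**Definition 1 (Nash Equilibrium).** A profile $q$ is an equilibrium if no firm $i$ can raise its profit $\sum_jq_{ij}(\alpha_j-\beta_jd_j)-C_i(q_i)$ by changing $q_i$.

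**Definition 2 (Price of Anarchy).** We let $\rho(\mathcal E,C)$ be the supremum of $\mathrm{SW}^*(F\times M)/\mathrm{SW}(q)$ over equilibria $q$, with $0/0=1$.

Pang et al. also assume differentiable costs. In their setting the equilibrium exists and is unique (Abolhassani et al. 2014), so Definition 2 agrees with theirs.

### 2.2. Controlled Allocation Platforms

Here firm $i$ chooses only a total $s_i\ge0$. Given $Q=\sum_is_i$, the platform picks $d\ge0$ with $\sum_jd_j=Q$ to maximize $\lambda\,\mathrm{CS}(d)+(1-\lambda)\,\mathrm{REV}(d)$, where $\lambda\in[0,1]$ and
$$\mathrm{CS}(d)=\sum_j\frac{\beta_j}2d_j^2,\qquad \mathrm{REV}(d)=\sum_jd_j(\alpha_j-\beta_jd_j).$$
Firms anticipate this allocation and are paid $\mathrm{REV}(d)/Q$ per unit. Equilibrium and the price of anarchy are defined as above. We write $\bar\rho(\lambda,m)$ for the supremum of the price of anarchy over instances with $m$ markets that have an equilibrium.

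## 3. Open Access Platforms

The following is the main theorem.

**Theorem 1** (Pang et al., Theorem 1). *For every cost profile $C$ satisfying Assumption 1,*
$$\rho(F\times M,C)\le\rho_n:=\frac32\Big(1-\frac1{3n+6}\Big)=\frac{3n+5}{2n+4}.$$
*If $\alpha_1=\dots=\alpha_m$, then some linear cost profile attains equality.*

**Corollary 1.** *Open access preserves at least $2/3$ of the efficient welfare.*

The proof, in Appendix A, compares two quadratic expressions. Let $h_j$ be the largest equilibrium quantity in market $j$. Apart from a common nonnegative constant, that market contributes exactly $\frac{\beta_j}2(d_j^2+2\sum_iq_{ij}^2)$ to the equilibrium welfare, and at most $\frac{\beta_j}2(d_j+h_j)^2$ to the welfare of any profile. By Cauchy–Schwarz, the second expression is at most $\rho_n$ times the first.

The argument never uses the fact that cost depends only on total output. It applies unchanged if firm $i$ chooses $q_i$ from a convex subset of $\mathbb R_+^m$ containing $0$, with any convex cost that vanishes at $0$. Capacities and transport costs are therefore covered, with the best feasible profile as the benchmark.

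## 4. Controlled Allocation Platforms

Under controlled allocation, a firm may withhold supply to keep it out of low-priced markets. This can cause a large loss of welfare.

**Theorem 2.** *Let $m\ge2$. If $\lambda\ge2/3$, then $\bar\rho(\lambda,m)=\infty$. If $\lambda<2/3$ and $\kappa=\lambda^2/(2-3\lambda)^2$, then*
$$\bar\rho(\lambda,m)\ge\max\Big\{\frac32,\ \frac43\big(1+\kappa+\dots+\kappa^{m-1}\big)\Big\}.$$

For $1/2\le\lambda<2/3$ we have $\kappa\ge1$. The bound is then at least $4m/3$, which improves on the $8m/9$ in Theorems 2 and 3 of Pang et al. For $\lambda>1/2$ it is exponential in $m$.

For $\lambda<1/2$, put $X=\lambda^2/((1-\lambda)(1-2\lambda))$. As $m\to\infty$, the second term tends to $\frac43(1+X/4)$, which is at least their $\frac23(1+\sqrt{1+X})$. They state that bound for every $m\ge2$, but derive it by summing over infinitely many markets. We recover it only in that limit.

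## 5. Discriminatory Access Platforms

In this section costs are linear: $C_i(s)=c_is$, with $0\le c_{\min}\le c_1\le\dots\le c_n\le c_{\max}$. For $j$ in $J=\{j:\alpha_j>c_{\min}\}$, put
$$\gamma_j=\frac{\alpha_j-c_{\max}}{\alpha_j-c_{\min}},\qquad w_j=\frac{(\alpha_j-c_{\min})^2}{\beta_j}.$$
Define $\psi(\gamma)=\max_{1\le k\le n}\varphi_k(\gamma)$, where
$$\varphi_k(\gamma)=\frac{2k+4}{3k+5}+\frac{(k-1)(3k+5)}{(k+1)^2}\bigg(\Big(\gamma-\frac{2k+3}{3k+5}\Big)^+\bigg)^2.$$

**Theorem 3** (Pang et al., Theorem 4). *Suppose that $J\ne\emptyset$, and let $\mathcal E^*$ maximize the equilibrium welfare. Then $\mathrm{SW}^*(\mathcal E^*)=\mathrm{SW}^*(F\times M)$, and*
$$\rho(\mathcal E^*,C)\le\frac{\sum_{j\in J}w_j}{\sum_{j\in J}w_j\psi(\gamma_j)}\le\frac43.$$
*The first inequality is tight if $\alpha_1=\dots=\alpha_m$.*

The *greedy algorithm* treats each market separately. It admits firms $1,2,\dots$ in order, and stops before the first firm whose admission would not strictly raise the equilibrium welfare.

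**Theorem 4** (Pang et al., Theorem 5). *The greedy algorithm returns an edge set that maximizes the equilibrium welfare.*

**Remark 1.** Pang et al. remark that the $4/3$ bound extends to convex costs, but it does not. Take one market with price $2-d$, and costs $C_1(s)=s$ and $C_2(s)=\frac{15}{11}(s-\frac1{120})^+$. Admitting only firm 1 gives welfare $3/8$. So does admitting both firms, which then produce $(\frac5{11},\frac1{11})$. Admitting only firm 2 gives less. The profile $(\frac{119}{120},\frac1{120})$ has welfare $\frac{61}{120}$, so the ratio is at least $\frac{61}{45}>\frac43$. The strict inequality survives a slight smoothing of the kink in $C_2$.

## 6. Conclusion and Future Work

In this paper, we obtained the tight open access bound from the first-order condition and the Cauchy–Schwarz inequality. The same argument covers capacities and general convex costs. For discriminatory access with convex costs, Remark 1 and Theorem 1 place the worst-case price of anarchy of the optimal network between $61/45$ and $3/2$. We leave its exact value as a question for future work.

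## Appendix A. Proofs from Section 3

### A.1. Proof of Theorem 1

Let $q$ be an equilibrium, with market totals $d_j$, and put $h_j=\max_iq_{ij}$. Let $x$ be any profile, with market totals $y_j$.

*Part 1: The first-order condition.* The marginal revenue of firm $i$ in market $j$ is $r_{ij}=\alpha_j-\beta_j(d_j+q_{ij})$. Suppose that the firm moves to $q_i+\varepsilon(x_i-q_i)$, where $0<\varepsilon<1$. Its revenue changes by $\varepsilon\sum_jr_{ij}(x_{ij}-q_{ij})+O(\varepsilon^2)$. By convexity, the change in its cost is at most $\varepsilon(C_i(x_i)-C_i(q_i))$. The move is not profitable, so dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
$$\sum_jr_{ij}x_{ij}-C_i(x_i)\le\sum_jr_{ij}q_{ij}-C_i(q_i).$$
Let $\mu$ be the sum of the right-hand sides over $i$. Summing and substituting for $r_{ij}$, we get
$$\mathrm{SW}(x)\le\mu+\sum_j\beta_j\Big[\sum_i(d_j+q_{ij})x_{ij}-\frac{y_j^2}2\Big],\qquad\text{with equality at }x=q.$$
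Taking $x=0$ shows that $\mu\ge0$. For every $x$, the bracket is at most $(d_j+h_j)y_j-y_j^2/2\le(d_j+h_j)^2/2$. Hence
$$\mathrm{SW}(x)\le\mu+\sum_j\frac{\beta_j}2(d_j+h_j)^2,\qquad \mathrm{SW}(q)=\mu+\sum_j\frac{\beta_j}2\Big(d_j^2+2\sum_iq_{ij}^2\Big).\tag{1}$$

*Part 2: Cauchy–Schwarz.* Fix a market, drop the index $j$, and label the firms so that $q_1=h$. Since $d=\sum_iq_i$, every real $\theta$ satisfies
$$d+h=(1-\theta)d+(1+\theta)q_1+\theta\sum_{i\ge2}q_i.$$
By Cauchy–Schwarz,
$$(d+h)^2\le\Big[(1-\theta)^2+\frac{(1+\theta)^2+(n-1)\theta^2}2\Big]\Big(d^2+2\sum_iq_i^2\Big).$$
The bracket equals $\frac32-\theta+\frac{n+2}2\theta^2$. At $\theta=\frac1{n+2}$ this is $\frac32-\frac1{2n+4}=\rho_n$. Applying this to each market in (1), and using $\mu\ge0$ and $\rho_n\ge1$, we obtain $\mathrm{SW}(x)\le\rho_n\mathrm{SW}(q)$. This proves the bound.

*Part 3: Tightness.* Equality holds in Part 2 when the quantities are proportional to $(n+3,1,\dots,1)$, which leads to the example of Pang et al. Let every $\alpha_j$ equal $\alpha$, and put $u=\alpha/(3n+5)$. Give firm 1 zero cost and every other firm marginal cost $(n+2)u$. Set
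$$q_{1j}=(n+3)u/\beta_j,\qquad q_{ij}=u/\beta_j\quad(i\ge2).$$
Then $d_j=(2n+2)u/\beta_j$, so $r_{1j}=0$ and $r_{ij}=(n+2)u$ for $i\ge2$. Thus marginal revenue equals marginal cost, and $\mu=0$. Each profit is concave in the firm's own quantities, so $q$ is an equilibrium. Since
$$(2n+2)^2+2(n+3)^2+2(n-1)=(2n+4)(3n+5),$$
equation (1) gives $\mathrm{SW}(q)=\rho_n^{-1}\sum_j\alpha^2/(2\beta_j)$. If instead firm 1 alone supplies $\alpha/\beta_j$ to each market, the welfare is $\sum_j\alpha^2/(2\beta_j)$. So the bound is attained. ∎

## Appendix B. Proofs from Section 4

### B.1. Proof of Theorem 2

The platform maximizes
$$(1-\lambda)\sum_j\alpha_jd_j+\frac{3\lambda-2}2\sum_j\beta_jd_j^2.$$

**Case 1: $\lambda\ge2/3$.** Take one firm with zero cost. Let $\alpha_1=\beta_1=1$, and let $\alpha_j=1/2$ and $\beta_j=\varepsilon<1$ for $j\ge2$. Both sums are uniquely maximized by sending all supply to market 1, and their coefficients are nonnegative and not both zero. The firm therefore supplies $1/2$, and the welfare is $3/8$. The efficient welfare exceeds $1/(8\varepsilon)$, which is unbounded as $\varepsilon\to0$.

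**Case 2: $\lambda<2/3$.** Put $\sigma=(2-3\lambda)/(1-\lambda)$. The objective is strictly concave. Its maximizer is $d_j=(\alpha_j-t)^+/(\sigma\beta_j)$, where $t$ is chosen so that $\sum_jd_j=Q$.

If all markets are identical, the platform splits supply evenly, and the game is a single Cournot market with slope $\beta/m$. The tight example of Theorem 1 gives $\bar\rho\ge\rho_n$ for every $n$, so $\bar\rho\ge3/2$. This settles $\lambda=0$.

For $\lambda>0$, fix $0<r<\kappa$. Since $2/\sigma-1=\sqrt\kappa$, we can choose $\varepsilon\in(0,1)$ with
$$2(1-\varepsilon)/\sigma-1\ge\sqrt r.\tag{2}$$
Take one firm with zero cost, and let $\alpha_j=\varepsilon^{j-1}$ and $\beta_j=\alpha_j^2/r^{j-1}$. Put $u_j=\beta_jd_j/\alpha_j=(1-t/\alpha_j)^+/\sigma$. The revenue in market $j$ is then $\frac14r^{j-1}\big(1-(2u_j-1)^2\big)$.

For $Q>0$, let $k$ be the last market served. Every $j<k$ has $t<\alpha_k\le\varepsilon\alpha_j$, so $2u_j-1\ge\sqrt r$ by (2). Therefore
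$$4\,\mathrm{REV}\le(1-r)\sum_{j<k}r^{j-1}+r^{k-1}=1.$$
For $Q=1/2$ we may take $t=1-\sigma/2$, which is at least $\varepsilon$ by (2). Only market 1 is served, and the revenue is $1/4$. Thus $Q=1/2$ is an equilibrium, with welfare $3/8$. The efficient welfare is $\frac12\sum_jr^{j-1}$. Letting $r\to\kappa$ completes the proof. ∎

## Appendix C. Proofs from Section 5

With linear costs, profits and welfare are sums over markets, so each market can be treated separately. Fix one. After multiplying quantities and welfare by $\beta$, we may take $\beta=1$. Put $a_i=\alpha-c_i$, so that $a_1\ge\dots\ge a_n$, and write $[k]=\{1,\dots,k\}$.

If the set $S$ is admitted, the equilibrium conditions are $q_i=(a_i-d)^+$ for $i\in S$. The equation $d=\sum_{i\in S}(a_i-d)^+$ has a unique solution $d(S)$, and the equilibrium welfare is
$$W(S)=\sum_{i\in S}a_iq_i-\frac{d^2}2=\frac{d^2}2+\sum_{i\in S}q_i^2.$$
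Call a firm *active* if $q_i>0$. Removing an inactive firm changes nothing.

### C.1. Proof of Theorem 4

In the next two lemmas, $S$ consists of $k$ active firms with total output $d$. Its most expensive member $g$ produces $t$, and $T=S\setminus\{g\}$.

**Lemma 1.** *The total $d^\circ=d(T)$ equals $d-t/k$, and*
$$W(S)-W(T)=\frac tk\Big((k+1)t-\frac{d+d^\circ}2\Big).$$

*Proof.* Put $\Delta=t/k$. The quantities $q_i+\Delta$, $i\in T$, sum to $d-\Delta$, so they form the equilibrium for $T$. Hence
$$W(S)-W(T)=\Delta\frac{d+d^\circ}2+t^2-\Delta\sum_{i\in T}(2q_i+\Delta).$$
The last sum equals $d-t+d^\circ$, and $t^2=kt\Delta$. ∎

**Lemma 2.** *Suppose that $W(S)>W(T)$, $h\notin S$ and $a_h\ge a_g$. Then $W(T\cup\{h\})\ge W(S)$, with strict inequality if $a_h>a_g$.*

*Proof.* We may assume that $a_h>a_g$. By the equation for $d$, replacing $g$ with $h$ raises the total by some $\Delta>0$. Each $i\in T$ loses output $\min\{q_i,\Delta\}\ge\min\{t,\Delta\}$. So $h$ produces
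$$t'\ge t+\Delta+(k-1)\min\{t,\Delta\}=\max\{t,\Delta\}+k\min\{t,\Delta\},$$
and hence $t'^2\ge t^2+2kt\Delta$. The term $d^2/2$ rises by at least $d\Delta$, and each $q_i^2$, $i\in T$, falls by at most $2q_i\Delta$. Therefore
$$W(T\cup\{h\})-W(S)\ge\Delta\big(d+2kt-2(d-t)\big)=\Delta\big(2(k+1)t-d\big).$$
This is positive by Lemma 1, because $W(S)>W(T)$. ∎

*Part 1: Some prefix is optimal.* Among the optimal sets, choose $S$ with the smallest sum of indices. Removing any member strictly lowers $W$, so all members are active. If $S$ is not of the form $[k]$ with $k\ge0$, then some $h<g=\max S$ lies outside $S$. By Lemma 2, replacing $g$ with $h$ gives an optimal set with a smaller sum, a contradiction.

*Part 2: The algorithm finds the best prefix.* Put $D_k=d([k])$. If firm $k$ is inactive in $[k]$, then neither it nor any later firm changes $W$. Until this happens, all firms in $[k]$ are active, so $(k+1)D_k=\sum_{i\le k}a_i$. By Lemma 1, $D_k>D_{k-1}$, and $W([k])-W([k-1])$ has the sign of
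$$a_k-\sum_{i<k}(a_i-a_k)-\frac{D_k+D_{k-1}}2.\tag{3}$$
This expression is nonincreasing in $k$. So once an increment is nonpositive, all later increments are nonpositive. ∎

### C.2. Proof of Theorem 3

*Part 1: Efficient welfare.* In a market with $a_1>0$, every optimal set contains a firm of cost $c_1$. Otherwise, pass to a minimal optimal subset, which is nonempty because $W(\{1\})>0$. Lemma 2 with $h=1$ would then strictly improve it. Hence
$$\mathrm{SW}^*(\mathcal E^*)=\mathrm{SW}^*(F\times M)=\frac12\sum_{j\in J}w_jf_j,\qquad f_j=\Big(\frac{(\alpha_j-c_1)^+}{\alpha_j-c_{\min}}\Big)^2.$$

*Part 2: One market.* Suppose that $a_1>0$, and scale so that $a_1=1$. We claim that $2W([k])\ge\varphi_k(\gamma)$. For $k=1$, both sides equal $3/4$.

For $k\ge2$, the equilibrium satisfies $q_1+d=1$ and $q_i+d\ge a_i^+\ge\gamma$. Write
$$q_1=\frac{k+3}{3k+5}+e_1,\qquad q_i=\frac1{3k+5}+e_i\quad(i\ge2),\qquad e=\sum_ie_i.$$
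Then $e_1=-e$ and $\sum_{i\ge2}e_i=2e$. When we expand $2W([k])$, the linear terms cancel, and Cauchy–Schwarz gives
$$2W([k])=\frac{2k+4}{3k+5}+3e^2+2\sum_{i\ge2}e_i^2\ge\frac{2k+4}{3k+5}+\frac{3k+5}{k-1}e^2.$$
Averaging $q_i+d\ge\gamma$ over $i\ge2$ gives $\frac{k+1}{k-1}e\ge\gamma-\frac{2k+3}{3k+5}$, which proves the claim. Equality holds if firms $2,\dots,k$ are active and all have $a_i=\gamma\ge\frac{2k+3}{3k+5}$.

*Part 3: All markets.* By Part 2, the equilibrium welfare under $\mathcal E^*$ is at least $\frac12\sum_{j\in J}w_jf_j\psi(\gamma_j)$. Both $f_j$ and $\psi(\gamma_j)$ are nondecreasing in $\alpha_j$, so Chebyshev's sum inequality gives
$$\frac{\sum_jw_jf_j\psi(\gamma_j)}{\sum_jw_jf_j}\ge\frac{\sum_jw_j\psi(\gamma_j)}{\sum_jw_j}.$$
This proves the first bound unless every $f_j$ is zero. In that case $\rho=1$, and the bound holds because $\psi(\gamma_j)\le\psi(1)=1-(n+1)^{-2}$. The second bound follows from $\psi\ge\varphi_1=3/4$.

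*Part 4: Tightness.* Let all $\alpha_j$ be equal, and take $c_1=c_{\min}$ and $c_i=c_{\max}$ for $i\ge2$. After scaling, $a_1=1$ and $a_i=\gamma$ for $i\ge2$. Let $[k]$ be the greedy set, which is optimal by Theorem 4 and has only active members.

If $k\ge2$, then (3) is positive at index 2. Since $D_2\ge D_1=1/2$, this forces $\gamma>3/4>\frac{2k+3}{3k+5}$. So, whether $k=1$ or $k\ge2$, equality holds in Part 2. Thus $2W([k])=\varphi_k(\gamma)\le\psi(\gamma)$, and the bound is attained. ∎

## References

Abolhassani M, Bateni MH, Hajiaghayi M, Mahini H, Sawant A (2014) Network Cournot competition. *Web and Internet Economics*, 15–29.

Corchón LC (2008) Welfare losses under Cournot competition. *International Journal of Industrial Organization* 26(5):1120–1131.

Correa JR, Schulz AS, Stier-Moses NE (2004) Selfish routing in capacitated networks. *Mathematics of Operations Research* 29(4):961–976.

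Harks T, Miller K (2011) The worst-case efficiency of cost sharing methods in resource allocation games. *Operations Research* 59(6):1491–1503.

Johari R, Tsitsiklis JN (2005) Efficiency loss in Cournot games. Technical report, MIT.

Johari R, Tsitsiklis JN (2006) A scalable network resource allocation mechanism with bounded efficiency loss. *IEEE Journal on Selected Areas in Communications* 24(5):992–999.

Lahiri S, Ono Y (1988) Helping minor firms reduces welfare. *The Economic Journal* 98(393):1199–1202.

Pang J, Lin W, Fu H, Kleeman J, Bitar E, Wierman A (2019) Transparency and control in platforms for networked markets. arXiv:1903.04574.

Roughgarden T, Schoppmann F (2015) Local smoothness and the price of anarchy in splittable congestion games. *Journal of Economic Theory* 156:317–342.

Tsitsiklis JN, Xu Y (2012) Efficiency loss in a Cournot oligopoly with convex market demand. arXiv:1203.6675.
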